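\documentclass[10pt,a4paper]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\SL}{\mathcal{SL}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\si}{\sigma}
\newcommand{\ep}{\varepsilon}
\newcommand{\tree}[1]{\langle #1\rangle}

\begin{document}
\title[String links up to $C_5$-equivalence]{A Short Proof of the Classification of String Links up to $C_5$-Equivalence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Meilhan and Yasuhara classified string links up to $C_k$-equivalence, for $k\le 5$, by an explicit list of finite type invariants. We give a short proof of their theorem. It rests on two properties of wheels. Modulo diagrams obtained from degree $3$ by inserting a triangle, a wheel of degree $4$ is symmetric in its legs. After averaging, its image under any of the relevant closures is given by one formula. The proof also shows exactly which closures can be used in the list.
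\end{abstract}
\maketitle

\section{Introduction}

Finite type invariants are defined by a vanishing condition on singular links, which does not say what geometric information they carry. For knots this was explained by Goussarov \cite{G} and Habiro \cite{H}: the invariants of degree $<k$ detect precisely the class of a knot modulo certain local moves, the $C_k$-moves. The analogous statement fails for links, but is expected for string links.

\begin{conjecture}[Goussarov--Habiro]
Finite type invariants of degree $<k$ classify $n$-string links up to $C_k$-equivalence.
\end{conjecture}

The case $k=2$ goes back to Murakami and Nakanishi \cite{MN}, the case $k=3$ to Meilhan \cite{Me}, and the case $k=4$ to Massuyeau \cite{Ma}. A rational version holds in all degrees \cite{Ma,D}, but it gives no control of torsion. Meilhan and Yasuhara \cite{MY} proved the conjecture for $k\le5$ in a strong form: the Kontsevich integral suffices, and so does a finite list made of Milnor invariants and of knot invariants of closures.

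In this paper we give a simpler proof of that theorem, including the explicit list. As in \cite{MY}, we study the abelian group of $C_d$-trivial string links modulo $C_{d+1}$-equivalence. There, tree claspers are reduced and evaluated case by case. On three strings, for instance, eighteen trees are cut down to ten by eight relations, and forty closures of these trees are then computed. We use wheels instead, and two observations replace this work.

First, inserting a triangle at a vertex carries the relations of degree $3$ to relations of degree $4$. Modulo the image of this operation, a wheel only remembers how many legs it has on each string. Together with two short identities, this gives a generating set of the right size. Second, Milnor invariants vanish on diagrams with loops, so closures need not be evaluated on trees at all. On an averaged wheel, a closure just multiplies the signs of the legs and records how often the wheel is planar.

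The induction on the degree and the linear trees dual to Milnor invariants are as in \cite{MY}. Triangle insertion is Vogel's operation $t$ \cite{V}. It was used over $\Z$, under the name of blow-up, by Nozaki, Sato and Suzuki \cite{NSS} in their work on the same conjecture for homology cylinders, which is the closest precedent for our method. The role of symmetric trees as a source of $2$-torsion is known from Conant, Schneiderman and Teichner \cite{CST}. Averaging over the order of the legs is Bar-Natan's symmetrization \cite{BN}, and its behaviour under cabling is that of \cite{KSA}. No result of \cite{MY} is used in the proof, and we do not treat the results of that paper on concordance.

Section 2 contains the statement. Section 3 recalls the standard facts on claspers and weight systems that we need, and proves three lemmas. The theorem is proved in Section 4.

\section{Statement of the main result}

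\subsection{Preliminaries}

\subsubsection{String links and finite type invariants}
Let $\SL(n)$ be the monoid of $n$-string links, with unit $\mathbf 1$. By \cite[Thm.~5.4]{H}, the quotient $\SL(n)/C_{d+1}$ is a group, and the $C_d$-trivial string links form an abelian subgroup $\G_d$ of it. Thus if $\si$ and $\si'$ are $C_d$-equivalent, then $\si'$ is $C_{d+1}$-equivalent to $\si\cdot g$ for some $g\in\G_d$.

Finite type invariants of degree $\le d$, with values in any abelian group, are invariants of $C_{d+1}$-equivalence \cite[\S6]{H}. The Kontsevich integral truncated at degree $d$ is such an invariant, and it determines all the rational ones \cite{BN,BN2}.

\subsubsection{Knot invariants}
Let $a_d$ be the coefficient of $z^d$ in the Conway polynomial. Write the HOMFLYPT polynomial of a knot as $\sum_j P_{2j}(v)z^{2j}$, and let $P_0^{(d)}$ be the $d$th derivative of $P_0$ at $v=1$. Both $a_d$ and $P_0^{(d)}$ have degree $\le d$ \cite{BN,KM}, and neither depends on the orientation of the knot.

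\subsubsection{Milnor invariants}
A Milnor invariant $\mu(I)$ of length $d+1$ has degree $\le d$ \cite{BN2}. Throughout, different letters among $i,j,k,l,m$ stand for different elements of $\{1,\dots,n\}$. We use the following sets of words:
\begin{align*}
\M_1&:\ ij\ \ (i<j),\\
\M_2&:\ ijk\ \ (i<j<k),\\
\M_3&:\ iijj,\ ijkk\ \ (i<j),\qquad ijkl\ \ (i,j<k<l),\\
\M_4&:\ iiijk,\ ijjkk,\ jikll\ \ (j<k),\qquad ijklm\ \ (i,j,k<l<m).
\end{align*}

\subsection{Invariants obtained from closures}\label{closures}
A \emph{closure} of $s$-string links is a fixed system of $s$ arcs outside the cylinder which joins the strings into one knot. The plat closure $\overline\si$ of a $2$-string link joins the two top ends and the two bottom ends. For a closure of $3$-string links, orient the knot so that it visits the strings in the cyclic order $1,2,3$. Its \emph{sign vector} $\ep\in\{\pm1\}^3$ has $\ep_i=1$ if the knot runs upwards along the $i$th string.

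Fix closures $cl_0,\dots,cl_4$ of $3$-string links, with sign vectors $\ep^0,\dots,\ep^4$, and closures $K_1,K_2,K_3$ of $4$-string links, such that:
\begin{enumerate}
\item[(a)] $\ep^0_1=\ep^0_2$ and $\ep^1_2=\ep^1_3$;
\item[(b)] $\ep^1,\ep^2,\ep^3$ are linearly independent, and $\ep^1,\dots,\ep^4$ are affinely independent;
\item[(c)] $K_1,K_2,K_3$ visit the strings in the three different cyclic orders, counted up to reversal.
\end{enumerate}
For example, one may take
\begin{equation}\label{example}
\begin{gathered}
\ep^0=\pm(1,1,-1),\qquad \ep^1=(-1,1,1),\qquad \ep^2=(1,1,-1),\\
\ep^3=(1,-1,1),\qquad \ep^4=(-1,1,-1).
\end{gathered}
\end{equation}
Let $\Delta_i$ denote the $0$-framed doubling of the $i$th string. Let $\F_d$ consist of the $\mu(I)$ with $I\in\M_d$, together with the following \emph{closure invariants}:
\begin{itemize}
\item for $d=2$: $a_2$ of a string, and $a_2(\overline\si)$;
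\item for $d=3$: $P_0^{(3)}$ of a string, $P_0^{(3)}(\overline\si)$ and $P_0^{(3)}(cl_3\si)$;
\item for $d=4$: the values of $a_4$ and $P_0^{(4)}$ on the knots below.
\end{itemize}
\[
\begin{array}{c|c|c}
\text{strings}&a_4&P_0^{(4)}\\ \hline
1&\si&\si\\
2&\overline\si,\ cl_0\Delta_1\si&\overline\si,\ cl_0\Delta_1\si,\ cl_1\Delta_2\si\\
3&cl_1\si,\ cl_2\si,\ cl_3\si&cl_1\si,\ cl_2\si,\ cl_3\si,\ cl_4\si\\
4&&K_1\si,\ K_2\si,\ K_3\si
\end{array}
\]
Here an invariant of $s$-string links is evaluated on every sublink with $s$ strings, taken in increasing order. On two or more strings these are the invariants $f_2$, $f_3$, $V_3$, $f_4^i$, $V_4^i$ and $W_4^i$ of \cite{MY}. The number of members of $\F_d$ involving exactly a given set of $s$ strings is as follows (Milnor invariants $+$ closure invariants):
\begin{equation}\label{count}
\begin{array}{c|ccccc}
s&1&2&3&4&5\\ \hline
d=2&0+1&0+1&1+0&&\\
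d=3&0+1&1+1&3+1&2+0&\\
d=4&0+2&0+5&6+7&12+3&6+0
\end{array}
\end{equation}

\subsection{The classification}
The cases $d=2,3,4$ of the next statement are Theorems 2.2, 2.4 and 2.5 of \cite{MY}.

\begin{theorem}\label{main}
Let $1\le d\le4$. For $\si,\si'\in\SL(n)$, the following are equivalent:
\begin{enumerate}
\item $\si$ and $\si'$ are $C_{d+1}$-equivalent;
\item all finite type invariants of degree $\le d$ agree on $\si$ and $\si'$;
\item the Kontsevich integrals of $\si$ and $\si'$ agree up to degree $d$;
\item all invariants in $\F_1\cup\dots\cup\F_d$ agree on $\si$ and $\si'$.
\end{enumerate}
Moreover, all Milnor invariants of length $\le d+1$ agree on $\si$ and $\si'$ as soon as the $\mu(I)$ with $I\in\M_1\cup\dots\cup\M_d$ do.
\end{theorem}

\begin{remark}
In \cite{MY} particular closures are specified by pictures. The values tabulated in \cite[\S4]{MY} correspond to (c) and, up to an overall sign, to the vectors \eqref{example}, which we read off from those tables. Nothing depends on this reading: by Remark \ref{necessary}, conditions (a)--(c) describe \emph{all} choices of closures for which the classification holds.
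\end{remark}

\section{Claspers and Jacobi diagrams}

\subsection{Review of clasper surgery}
For $d\ge2$, let $\D_d$ be the abelian group generated by connected Jacobi diagrams of degree $d$ on $n$ strings, modulo AS, IHX, and the STU relations whose three terms are connected. The \emph{colour} of a leg is the string on which it lies. The \emph{index} of a diagram is the multiset of its colours, and its \emph{support} is the set of its colours. We write $w_f$ for the weight system of an invariant $f$.

The following is the basic calculus of Goussarov and Habiro \cite{G}, \cite[\S4 and \S8.2]{H}. For the local moves on graph claspers and the sign conventions, see also \cite[\S2]{CT} and \cite[App.~E]{O}. For a detailed account of trees on string links, see \cite{D}.

\begin{theorem}\label{clasper}
Let $d\ge2$.
\begin{enumerate}
\item Surgery on $\mathbf 1$ along simple graph claspers induces a homomorphism $\psi:\D_d\to\G_d$, and the images of trees generate $\G_d$.
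\item If $f$ is a rational invariant of degree $\le d$, then $f(\si\cdot\psi(D))=f(\si)+w_f(D)$ for all $\si\in\SL(n)$ and $D\in\D_d$.
\item Let $T,T'$ be trees whose degrees add up to $d$, each with at most one leg on every string. The commutator of the string links obtained by surgery along them equals $\sum_i\pm\psi(T*_iT')$ in $\G_d$. Here $i$ runs over the common colours, and $T*_iT'$ is the tree obtained by merging the two legs of colour $i$ as in STU, the other legs being suitably ordered.
\end{enumerate}
\end{theorem}

We use (3) only for $T=T'$. The commutator is then trivial, so
\begin{equation}\label{self}
\textstyle\sum_i\pm\psi(T*_iT)=0.
\end{equation}

\subsection{Trees and wheels}
Let $x_0,\dots,x_d$ be distinct points of the strings. The \emph{linear tree} $\tree{x_0x_1\cdots x_d}$ is a path between its \emph{ends} $x_0$ and $x_d$, with legs $x_1,\dots,x_{d-1}$ attached in this order on one side. The \emph{wheel} $(x_1\cdots x_d)$ is a circle with legs $x_1,\dots,x_d$ attached in this cyclic order on one side. By AS, a linear tree changes sign when its first two, or its last two, letters are exchanged, and
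\[
\tree{x_d\cdots x_0}=(-1)^{d-1}\tree{x_0\cdots x_d},\qquad (x_d\cdots x_1)=(-1)^d(x_1\cdots x_d).
\]
By IHX, a tree is an integral combination of linear trees with any two prescribed legs as ends, and a diagram with one loop is an integral combination of wheels.

By STU, exchanging two legs of a tree that are consecutive on a string changes it by a diagram with one loop. Hence, \emph{modulo wheels, only the colours of the legs of a tree matter}. When we write colours in place of points, some position of the legs is understood.

If $a,a'$ are consecutive on a string, STU gives
\begin{equation}\label{stu}
\tree{a\,x_1\cdots x_{d-1}\,a'}-\tree{a'x_1\cdots x_{d-1}\,a}=\pm(a\,x_1\cdots x_{d-1}).
\end{equation}
Suppose that $b,b'$ are also consecutive on a string. Then \eqref{stu} and AS give
\begin{equation}\label{ladder}
\pm(baa')=\tree{baa'b'}-\tree{b'aa'b}=\tree{abb'a'}-\tree{a'bb'a}=\pm(abb')
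\end{equation}
in $\D_3$. For any further point $x$, they give in $\D_4$
\begin{equation}\label{twice}
\begin{aligned}
2\tree{abxb'a'}&=\tree{abxb'a'}-\tree{a'b'xba}\\
&=\big(\tree{abxb'a'}-\tree{a'bxb'a}\big)+\big(\tree{ba'xab'}-\tree{b'a'xab}\big)\\
&=\pm(abxb')\pm(ba'xa).
\end{aligned}
\end{equation}

For $I=i_1\cdots i_di_0\in\M_d$, fix a tree $T_I=\tree{i_0i_1\cdots i_d}$. For $i<j$ and any colour $c$, possibly equal to $i$ or $j$, fix a \emph{symmetric tree} $S(c;i,j)=\tree{ijcji}$ with its legs placed as in \eqref{twice}.

\begin{lemma}\label{trees}
Modulo wheels, every tree of degree $3$ is an integral combination of the $T_I$. Every tree of degree $4$ is, modulo wheels, an integral combination of the $T_I$ and the $S(c;i,j)$.
\end{lemma}

\begin{proof}
Work modulo wheels. Suppose that two legs $a,a'$ of the same colour meet at a vertex. The IHX relation at the third edge of this vertex reads $[y,[a,a']]=[a,[y,a']]-[a',[y,a]]$, and the last two terms cancel. A tree of degree $d\ge3$ has two disjoint pairs of legs meeting at a vertex, so it vanishes if some colour occurs at least $d$ times. Three cases remain.

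If all colours are different, take the two largest as ends. This gives the $T_I$ with $I=ijkl$ or $ijklm$. If the index is $\{i,i,i,j,k\}$, take $j$ and $k$ as ends. This gives $T_{iiijk}$.

Otherwise some colour occurs exactly twice. Take the largest such colour for both ends. Up to sign, the linear tree depends only on the middle word up to reversal. For $d=3$ this gives $T_{iijj}$ and $T_{ijkk}$. For $d=4$ it gives $T_{jikll}$ and $T_{ijjkk}$, unless the middle word is a palindrome, in which case the tree is symmetric.
\end{proof}

\subsection{Inserting a triangle}

\begin{lemma}\label{triangle}
Replacing a trivalent vertex by a wheel with three legs defines a homomorphism $t:\D_3\to\D_4$, and
\begin{equation}\label{t}
t\tree{abxy}=(abxy)-(abyx).
\end{equation}
\end{lemma}

\begin{proof}
Two adjacent trivalent vertices form a copy of $\tree{abxy}$, where $a,b,x,y$ now denote the four outgoing half-edges. Insert the triangle at the vertex carrying $a,b$ and apply IHX to the middle edge. The result is $(abxy)-(abyx)$. Since $\tree{abxy}=\tree{xyab}$, inserting it at the other vertex gives $(xyab)-(xyba)$, which is the same by the dihedral symmetry of wheels. Diagrams are connected, so $t$ does not depend on the chosen vertex, and \eqref{t} holds locally.

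A connected diagram of degree $3$ has at least two trivalent vertices. In an AS or STU relation we can therefore insert the triangle at a vertex that is not involved. Finally, $t$ sends the IHX relation $\tree{abxy}+\tree{axyb}+\tree{aybx}=0$ to
\[
(abxy)-(abyx)+(axyb)-(axby)+(aybx)-(ayxb),
\]
and these terms cancel in pairs by reversal.
\end{proof}

\subsection{Weight systems}\label{weights}

\subsubsection{Milnor invariants}
We recall \cite[Thm.~6.1]{HM}. Let $I=i_1\cdots i_di_0$. The weight $w_{\mu(I)}$ vanishes on diagrams with a loop. To evaluate it on a tree, root the tree at each leg of colour $i_0$ in turn, read it as an iterated commutator in variables $X_1,\dots,X_n$, and add the results. Up to a sign depending only on $d$, the weight is the coefficient of $X_{i_1}\cdots X_{i_d}$ in this sum.

\begin{lemma}\label{dual}
For $2\le d\le 4$, the matrix $\big(w_{\mu(J)}(T_I)\big)_{I,J\in\M_d}$ is diagonal and nonsingular.
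\end{lemma}

\begin{proof}
An entry vanishes unless $J$ is a rearrangement of $I=i_1\cdots i_di_0$. In that case $I$ and $J$ have the same last two letters, and these do not occur in the earlier positions. Rooted at its first end, $T_I$ gives $[X_{i_1},[X_{i_2},\dots,X_{i_d}]]$, whose only monomial ending in $X_{i_d}$ is $X_{i_1}\cdots X_{i_d}$. If $i_d=i_0$, the other end contributes in addition $(-1)^{d-1}X_{i_{d-1}}\cdots X_{i_1}X_{i_d}$. This corresponds to a word of $\M_d$ only when $I=iijj$, and then it doubles the diagonal entry.
\end{proof}

\subsubsection{Knot invariants}
For a connected diagram $D$ of degree $d\ge2$ on a circle, let $w(D)\in\Z[N]$ be its $\mathfrak{sl}_N$ weight in the standard representation, divided by $N$. Up to sign conventions, this is the weight of the coefficient of $h^d$ in the HOMFLYPT polynomial at $v=e^{Nh/2}$, $z=e^{h/2}-e^{-h/2}$; see \cite{BN,CDM}. Hence the weights of $a_d$ and $P_0^{(d)}$ are nonzero constant multiples of the coefficients of $N^0$ and $N^d$ in $w$, respectively.

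Let $\Theta_d$ be a chord, or a tree with three legs, with enough bubbles inserted in its edges to reach degree $d$. A bubble multiplies $w$ by $\pm2N$, so
\begin{equation}\label{theta}
w(\Theta_d)\ \text{is a nonzero constant multiple of}\ N^{d-2}(N^2-1).
\end{equation}
Call a wheel on the circle \emph{planar} if its legs have the same cyclic order on the circle as on the wheel, up to reversal. In degree $4$,
\begin{equation}\label{wheel}
w(\text{planar wheel})=N^4+N^2-2,\qquad w(\text{non-planar wheel})=2N^2-2.
\end{equation}
To see this, expand $\operatorname{tr}(\operatorname{ad}x_1\cdots\operatorname{ad}x_4)$ in $\mathfrak{gl}_N$, letting each $x_i$ multiply on the left or on the right. Before division by $N$, the terms with all four on one side contribute $N^5+N^3$ in the planar case and $2N^3$ otherwise. Those with three on one side contribute $-4(N^3+N)$, and the rest contribute $4N^3+2N$.

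\subsubsection{Closures}
Let $\kappa$ be a closure, possibly preceded by a doubling. For $D\in\D_d$, define $\kappa(D)$ as follows. Lift the legs on the doubled string to its two copies in all possible ways, join the strings into a circle, and multiply by $-1$ for each leg on a string traversed downwards. If $f$ is a rational knot invariant of degree $\le d$, then $f\circ\kappa$ has degree $\le d$, and its weight on $D$ is $w_f(\kappa(D))$. This follows from the compatibility of the Kontsevich integral with composition, orientation reversal and doubling \cite{LM}.

\section{Proof of the main result}

By Theorem \ref{clasper}, for $d=2,3,4$ we have a homomorphism
\[
\Phi_d:\G_d\to\Z^{\F_d},\qquad g\mapsto\big(f(g)-f(\mathbf 1)\big)_{f\in\F_d},
\]
and $\Phi_d(\psi(D))=(w_f(D))_f$. We show that it is injective by comparing the number of generators of $\G_d$ with the rank of the image.

\subsection{Generators}

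\begin{proposition}\label{upper}
For $d=2,3,4$, the group $\G_d$ is generated by $|\F_d|$ elements.
\end{proposition}

\begin{proof}
We count generators support by support and compare with \eqref{count}.

\emph{Degree $2$.} A tree is determined up to sign by its index. Relation \eqref{self} for a chord gives $\psi\tree{iij}=\pm\psi\tree{ijj}$. So one generator suffices for each support of size $1$, $2$ or $3$.

\emph{Degree $3$.} A wheel is determined up to sign by its index, and $(iij)=\pm(ijj)$ by \eqref{ladder}. Let $\T\subset\D_3$ be the subgroup generated by trees. It contains the wheels by \eqref{stu}. By Lemma \ref{trees}, it is generated by the $T_I$ and one wheel for each support of size at most $3$. These are $|\F_3|$ elements.

\emph{Degree $4$.} By Lemma \ref{triangle}, $t(\T)$ is generated by the images of the elements just found. By \eqref{t}, a wheel is invariant modulo $t(\T)$ under all permutations of its legs. Its class therefore depends only on its index, and we denote it by $O(\text{index})$. Equation \eqref{twice} becomes
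\begin{equation}\label{SO}
2S(c;i,j)\equiv\pm O(iijc)\pm O(ijjc)\pmod{t(\T)}.
\end{equation}
By Lemma \ref{trees}, it remains to generate the wheels and the symmetric trees in $\G_4/\psi(t(\T))$.
\begin{itemize}
\item For a support of size $1$ or $4$, there is one class $O$ and no symmetric tree.
\item For the support $\{i<j\}$, take $S(i;i,j)$, $S(j;i,j)$ and $O(iijj)$. By \eqref{SO} they generate $O(iiij)$ and $O(ijjj)$.
\item For the support $\{i<j<k\}$, take $S(k;i,j)$, $S(j;i,k)$ and $O(iijk)$. By \eqref{SO} they generate $O(ijjk)$ and $O(ijkk)$. The three terms of \eqref{self} for $T=\tree{ijk}$ are, up to sign, symmetric trees with middle colours $i,j,k$. Choosing these as our three symmetric trees, we also obtain $S(i;j,k)$.
\end{itemize}
For supports of size $1,\dots,5$, the numbers of generators coming from $t(\T)$, from the $T_I$ and from this list add up to
\[
(1,2,4,2,0)+(0,0,6,12,6)+(1,3,3,1,0)=(2,5,13,15,6).
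\]
This is the last row of \eqref{count}.
\end{proof}

\subsection{Independence of the invariants}

\begin{proposition}\label{lower}
For $d=2,3,4$, the image of $\Phi_d$ has rank $|\F_d|$.
\end{proposition}

\begin{proof}
We exhibit $|\F_d|$ \emph{test elements} of $\D_d\otimes\Q$ on which the matrix of weights is nonsingular. They are the $T_I$ together with some combinations of diagrams with loops. Milnor invariants vanish on the latter, so by Lemma \ref{dual} we need only evaluate closure invariants on diagrams with loops.

An invariant of a sublink vanishes on every diagram with a leg outside that sublink. The matrix is thus block triangular, with one diagonal block for each support. We treat the block of the support $\{1,\dots,s\}$.

For $d=2,3$ each block has size $1$. Test it on a diagram $\Theta_d$ with the given support. Its entry is nonzero by \eqref{theta}.

Let $d=4$. Normalize the weights of $a_4$ and $P_0^{(4)}$ to be
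\[
\alpha=-\tfrac12\,(\text{coefficient of }N^0\text{ in }w),\qquad \pi=\text{coefficient of }N^4\text{ in }w.
\]
By \eqref{wheel}, $(\alpha,\pi)$ equals $(1,1)$ on a planar wheel and $(1,0)$ on a non-planar one. Let $\omega(c_1c_2c_3c_4)$ be the average of the wheel with colours $c_1,\dots,c_4$, in this cyclic order, over all orderings of its legs along the strings.

Given one of our closures $\kappa$, let $e_c$ be the number of copies of the string $c$ traversed upwards minus the number traversed downwards. The two copies of a doubled string are consecutive on the knot, so the legs of each colour fill an arc of the circle. In $\kappa(\omega)$, all orderings of the legs within these arcs have the same coefficient, by symmetry. The coefficients add up to $e_{c_1}e_{c_2}e_{c_3}e_{c_4}$. Hence
\begin{equation}\label{formula}
(\alpha,\pi)\big(\kappa\,\omega(c_1c_2c_3c_4)\big)=e_{c_1}e_{c_2}e_{c_3}e_{c_4}\cdot(1,p),
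\end{equation}
where $p$ is the proportion of orderings that are planar:
\[
\begin{array}{c|ccc}
c_1c_2c_3c_4&iiii,\ iiij&iijj,\ iijk&ijij,\ ijik\\ \hline
p&1/3&1/2&0
\end{array}
\]
For four different colours, $p$ is $1$ or $0$ according as the wheel has the cyclic order of the closure or not.

For $s\le3$, let $\Theta$ be a multiple of a diagram $\Theta_4$ with index $\{1,1\}$, $\{1,2\}$ or $\{1,2,3\}$ respectively. By \eqref{theta}, we can choose the multiple so that $\alpha(\kappa\Theta)=0$ and $\pi(\kappa\Theta)$ is the product of the $e_c$ over the legs.

\smallskip
\emph{The knot case.} On $\Theta$ and $\omega(1111)$, the pair $(\alpha,\pi)$ takes the independent values $(0,1)$ and $(1,\frac13)$.

\smallskip
\emph{The $2$-component case.} On
\[
u_1\omega(1112)+u_2\omega(1222)+u_3\omega(1122)+u_4\omega(1212)+y\Theta,
\]
formula \eqref{formula} gives
\begin{align*}
\alpha&=e_1e_2\big(e_1^2u_1+e_2^2u_2+e_1e_2(u_3+u_4)\big),\\
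\pi&=e_1e_2\big(\tfrac13(e_1^2u_1+e_2^2u_2)+\tfrac12e_1e_2u_3+y\big).
\end{align*}
By (a), the three closures have, up to sign, $(e_1,e_2)=(1,-1)$, $(2,\eta)$ and $(\eta',2)$, where $\eta,\eta'\in\{\pm1\}$. Suppose that the five invariants vanish. The two equations $\alpha=0$ give $u_3+u_4=u_1+u_2$ and $u_2=-2\eta u_1$. The three equations $\pi=0$ give, after eliminating $y$,
\[
u_1+(\eta+\tfrac12)u_3=0,\qquad u_2+(\eta'+\tfrac12)u_3=0.
\]
Thus $(\eta+\eta'+\frac52)u_3=0$. So $u_3=0$, and then all five coefficients vanish.

\smallskip
\emph{The $3$-component case.} Consider $\sum_{i=1}^3\big(u_i\,\omega(iijk)+v_i\,\omega(ijik)\big)+y\Theta$, where $j<k$ are the two colours other than $i$. A closure with sign vector $\ep$ gives
\[
\alpha=\ep_1\ep_2\ep_3\sum_i\ep_i(u_i+v_i),\qquad
\pi=\ep_1\ep_2\ep_3\Big(y+\frac12\sum_i\ep_iu_i\Big).
\]
By (b), the vanishing of $\pi$ at $\ep^1,\dots,\ep^4$ forces $y=0$ and $u=0$. The vanishing of $\alpha$ at $\ep^1,\ep^2,\ep^3$ then forces $v=0$.

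\smallskip
\emph{The $4$-component case.} By (c), the values of $\pi\circ K_1$, $\pi\circ K_2$, $\pi\circ K_3$ on $\omega(1234)$, $\omega(1243)$, $\omega(1324)$ form a signed permutation matrix.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $d\in\{2,3,4\}$ and $r=|\F_d|$. Propositions \ref{upper} and \ref{lower} give surjections $\Z^r\to\G_d\to\operatorname{Im}\Phi_d\cong\Z^r$. Their composite must be an isomorphism. Hence $\G_d$ is free of rank $r$, and $\Phi_d$ is injective.

The implications $(1)\Rightarrow(2)\Rightarrow(3)\Rightarrow(4)$ follow from the facts recalled in Section 2, since the members of $\F_d$ are integer-valued invariants of degree $\le d$. We prove $(4)\Rightarrow(1)$ by induction on $d$. For $d=1$, it is the classification up to $C_2$-equivalence by linking numbers \cite{MN,Me}. For $d\ge2$, the induction hypothesis shows that $\si'$ is $C_{d+1}$-equivalent to $\si\cdot g$ for some $g\in\G_d$. By Theorem \ref{clasper}(2),
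\[
\Phi_d(g)=\big(f(\si')-f(\si)\big)_{f\in\F_d}=0.
\]
So $g$ is trivial, which proves (1).

For the last assertion, recall that string links form a group up to concordance, and that Milnor invariants are concordance invariants. Recall also the following facts about a string link $\rho$ whose Milnor invariants of length $\le d$ vanish \cite{HL}, \cite[Thm.~6.1]{HM}. For all $I$ of length $d+1$ we have $\mu_{\si\rho}(I)=\mu_\si(I)+\mu_\rho(I)$ and $\mu_\rho(I)=w_{\mu(I)}(\xi)$, where $\xi$ is a rational combination of trees of degree $d$ that does not depend on $I$.

Choose $\rho$ with $\si\rho$ concordant to $\si'$. We show by induction on $d$ that the Milnor invariants of $\rho$ of length $\le d+1$ vanish; by additivity this proves the assertion. For $d=1$ they are linking numbers. For $d\ge2$, the element $\xi$ is, modulo wheels, a rational combination of the $T_I$. This follows from Lemma \ref{trees} and \eqref{twice} for $d=3,4$, and from $2\tree{axa'}=\pm(ax)$ for $d=2$. By hypothesis $w_{\mu(I)}(\xi)=0$ for $I\in\M_d$, so all the coefficients vanish by Lemma \ref{dual}. Thus $\xi$ is a combination of wheels, and every $w_{\mu(I)}(\xi)$ is zero. \qed

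\begin{remark}\label{necessary}
Conditions (a)--(c) are necessary when $n\ge4$. Indeed, the test elements do not depend on the closures, and we have shown that their images form a basis of $\G_4\otimes\Q$. If (a) fails, then $e_1e_2=0$ for one closure, and the $2$-component block has a zero row. If (b) or (c) fails, the formulas above show that the $3$- or $4$-component block is singular. In each case $\Phi_4$ has a nontrivial kernel, so (4) does not imply (1).
\end{remark}

\end{document}
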